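\documentclass[runningheads]{llncs}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\Ev}{\mathcal{B}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Rcan}{R^{\mathrm{can}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\lev}{\mathrm{lev}}

\title{Optimal Defense against Concealed Actions in Principal-Agent Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Optimal Defense against Concealed Actions}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study a principal who is aware that the agent may have concealed actions and may use them once the contract is signed. Her knowledge is an arbitrary convex body of evidence. It can combine disclosed actions whose costs are verified fully, partly or not at all, limits on what the agent can do, and records of past behavior that he may have manipulated. We solve her max-min problem for every finite outcome space and arbitrary concave utilities. The best guarantee of a randomized contract equals the revenue of a fully informed principal on the worst consistent action space, and both equal the value of a convex problem over one-parameter paths of actions. For risk-neutral parties and polyhedral evidence that includes a free action, this yields an FPTAS. To our knowledge, optimal randomized contracts were previously known only in settings where linear contracts suffice. We obtain closed forms in three settings beyond these. With general risk attitudes, the principal randomizes along the solution of an ordinary differential equation. With bounded outcome probabilities, she randomizes over portfolios of call options. With manipulated records, she follows a maximum-ratio cycle through the records, whereas the best deterministic guarantee is NP-hard to compute.
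\end{abstract}

\section{Introduction}
\label{sec:introduction}
In the hidden-action model of contracting \cite{Holmstrom79,GH83}, a principal pays an agent according to an outcome that his unobserved action influences. If she knows his action space, she can compute her optimal contract. Often, however, what she knows about the action space comes from the agent himself, through what he has shown or done in the past.

Deng and Li \cite{DL26} show how costly this can be. Their agent chooses which actions to disclose, and their principal, who does not suspect the choice, optimizes as if she had seen everything. If costs are unverifiable, she earns nothing. Even if they are verifiable, she may earn an arbitrarily small fraction of her full-information revenue. This leaves the question of defense: what should a principal offer once she realizes that actions may have been concealed?

One extreme case is well understood. Suppose that both parties are risk-neutral, and that the principal knows a few actions exactly and nothing else. Then a linear contract has the best worst-case revenue among deterministic contracts \cite{Carroll15}, randomization does strictly better \cite{Kambhampati23}, and an explicit random linear contract is optimal \cite{KTV24,PT24}. A real principal knows both less and more than this. She may be unsure of the disclosed costs. She may know that some outcome distributions are expensive or impossible. She may also have records of earlier contracts, which remain informative if the agent could afford only limited manipulation. With such knowledge linear contracts need not be optimal, and the problem appears intractable. The principal chooses a distribution over a high-dimensional space of contracts, and her adversary chooses a set of actions of unbounded size, which must answer all of these contracts at once.

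In this paper, we solve this problem for all evidence that is described by convex constraints. The solution rests on one structural fact: however many outcomes there are, the worst action space consists of one path of actions for each disclosed action, and the admissible paths form a convex set.

\subsection{Main Results}
Our main result (Theorem~\ref{thm:main}) holds for every finite outcome space and all concave utilities. It shows that three quantities coincide:
\begin{enumerate}
\item the best worst-case revenue of a randomized contract;
\item the smallest full-information revenue over all action spaces consistent with the evidence;
\item the smallest $R$ for which every disclosed action starts an \emph{$R$-retreat path} consistent with the evidence.
\end{enumerate}
For risk-neutral parties with reward vector $r$, a Lipschitz path of outcome distributions $q_t$ and costs $c_t$ is an $R$-retreat path exactly when
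\[
\dot q_t\geq -q_t\qquad\text{and}\qquad \dot c_t\leq R-r\cdot q_t .
\]
These constraints are linear. Discretizing them gives a linear program whose dual solution is a randomized contract. If the evidence is polyhedral and includes a free action, we obtain a $(1-\epsilon)$-optimal contract in time polynomial in the input size and $1/\epsilon$ (Theorem~\ref{thm:fptas}). The number of outcomes is part of the input.

We also solve three cases in closed form. When the principal knows only some verified actions, we find the optimal randomized contract for arbitrary risk attitudes (Theorem~\ref{thm:risk}). When she has manipulable records of past contracts that pay nothing for the null outcome, her optimal guarantee is a maximum cycle ratio in a graph on the records (Theorem~\ref{thm:cycle}). It can be found by shortest-path computations, while the best deterministic guarantee in the same setting is NP-hard to compute (Theorem~\ref{thm:hard}). When outcome probabilities are bounded above, random portfolios of call options are optimal, and they can strictly outperform all random linear contracts (Theorem~\ref{thm:options}).

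The equality of the first two quantities means that, in the worst case, the principal cannot gain from screening the agent, asking for further disclosures, or experimenting (Corollary~\ref{cor:screen}). The equality persists when revenue is measured against the first-best surplus of the true action space (Theorem~\ref{thm:firstbest}).

Throughout, we take the evidence as given. We do not determine which evidence an agent would choose to generate. Proofs that do not appear in the text are in the appendix.

\subsection{Related Work}
\label{subsec:related}
\textbf{Strategic disclosure and technology design.}
Garrett et al.\ \cite{GGSS23} let the agent design his technology before contracting, and Deng and Li \cite{DL26} add a feasibility constraint. Both use cost curves along which the principal's revenue is constant, and retreat paths generalize these curves. Deng and Li announce further results for verifiable costs and general outcomes, which we have not seen. Their subject is the agent's problem against an unaware principal. Ours is the problem of an aware one.

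\textbf{Robust contract design.}
The max-min criterion is Carroll's \cite{Carroll15}. For deterministic contracts, he also considers risk aversion, as well as convex lower bounds on cost in terms of the means of observables, for which he shows that a contract affine in those observables is optimal. For a bound that depends on the whole outcome distribution, this does not restrict the contract. Antic \cite{Antic} studies deterministic contracts under a lower bound on the outcome distribution. Closest to our work are Kambhampati, Toikka and Vohra \cite{KTV24} and Peng and Tang \cite{PT24}, who find the optimal randomized contract and a matching worst action space in Carroll's basic model. Section~\ref{sec:warmup} extends their saddle point to general risk attitudes. The later sections treat evidence for which linear contracts are not enough even under risk neutrality.

\textbf{Contracts from data.}
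Antic and Georgiadis \cite{AG23} study max-min deterministic contracts given honest responses to past contracts, and show that it is optimal to blend past contracts with a linear one; see also \cite{BR24}. We allow randomization, manipulation and partial cost verification. Liu \cite{Liu22} studies a two-period version of Carroll's model with deterministic contracts. Learning the full-information optimum is much more demanding than our goal: with $m$ outcomes and $T$ rounds, the minimax regret is $T^{m/(m+1)}$ up to logarithmic factors \cite{ASZ26}.

\textbf{Techniques.}
The idea of bounding a max-min value by two programs over ordered structures, which differ in the direction of their local constraints, comes from the work of Brooks and Du \cite{BD24} on informationally robust mechanisms. They order signals and messages, and we order concealed actions and contracts. Our cycle formula builds on cyclic monotonicity \cite{Rochet87}.

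\section{Model and Preliminaries}
\label{sec:model}
We use the contracting environment of \cite{DL26}, extended to general risk attitudes. In \cite{DL26} the agent keeps to his disclosed actions so that the principal remains unaware. Our principal is already aware, so we let the agent use every action he has.

\subsection{Environment and True Action Space}
The set $\Out$ of outcomes is finite. Outcome $o$ gives the principal a reward $r(o)\in[0,1]$, and a null outcome $o_0$ has $r(o_0)=0$. A \emph{contract} is a wage vector $w\in[0,\infty)^{\Out}$.

The agent and the principal value money by functions $u:[0,\infty)\to\mathbb{R}$ and $v:\mathbb{R}\to\mathbb{R}$. Both are continuous, concave and strictly increasing, with $u(0)=v(0)=0$, and we apply them to vectors coordinatewise. The parties are \emph{risk-neutral} if both functions are the identity.

An \emph{action} is a pair $a=(q_a,c_a)\in\Act:=\Delta(\Out)\times[0,C]$ of an outcome distribution and a cost, where $C\geq u(1)$ is a fixed bound. Under contract $w$, the agent's utility and the principal's revenue are
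\[
U(a;w):=q_a\cdot u(w)-c_a,\qquad V(a;w):=q_a\cdot v(r-w).
\]
An \emph{action space} is a non-empty compact set $F\subseteq\Act$. The agent plays a best response, that is, an action attaining $U_F(w):=\max_{a\in F}U(a;w)$. Let $\Rev(w;F)$ and $\Rev^+(w;F)$ be the smallest and the largest value of $V(a;w)$ over best responses. The full-information revenue is
\[
\Rcan(F):=\sup_w\Rev^+(w;F).
\]

\subsection{Evidence and the Principal's Problem}
\begin{definition}
\emph{Convex evidence} consists of affine maps $\theta\mapsto a_1(\theta),\dots,a_k(\theta)$ on $\mathbb{R}^d$, with $k\geq1$, and a compact convex set $\Ev\subseteq\mathbb{R}^d\times\Act$. We call $a_i(\theta)$ the \emph{disclosed actions} and $B_\theta:=\{a:(\theta,a)\in\Ev\}$ the \emph{envelope}. An action space $F$ is \emph{consistent} if, for some $\theta$,
\[
\{a_1(\theta),\dots,a_k(\theta)\}\subseteq F\subseteq B_\theta .
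\]
\end{definition}
We write $\Fam$ for the family of consistent action spaces and assume that it is non-empty. The parameter $\theta$ collects what the principal does not know about the disclosed actions. The definition covers any combination of the following.
\begin{itemize}
\item \textbf{Disclosed actions.} A verified action is a constant map. An unverified cost, or a distribution known only to lie in a convex confidence region, becomes part of $\theta$.
\item \textbf{Technological limits.} All actions lie in a fixed closed convex set, for instance the set obtained from a list of candidate actions by mixing and by wasting effort.
\item \textbf{Manipulated records.} The agent played $a_j(\theta)$ under a past contract $w_j$, and gave up at most $\delta_j$ in utility by doing so. This is the linear constraint $U(a;w_j)\leq U(a_j(\theta);w_j)+\delta_j$ on $(\theta,a)$. An honest record has $\delta_j=0$, and an arbitrarily manipulated one has $\delta_j=\infty$. Intermediate values arise when the agent is impatient and the principal reacts with a delay \cite{HLNW22}.
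\end{itemize}

A \emph{randomized contract} is a distribution $\mu$ over contracts with bounded support. The agent sees the realized contract before acting. The \emph{guarantee} of $\mu$ and the principal's optimal value are
\[
G(\mu):=\inf_{F\in\Fam}\ \E_{w\sim\mu}[\Rev(w;F)],\qquad \OPT:=\sup_\mu G(\mu).
\]
The expectation exists because $\Rev(\cdot;F)$ is lower semicontinuous and locally bounded. Clearly,
\begin{equation}
\OPT\leq\Rcan(F)\qquad\text{for every }F\in\Fam.\label{eq:weak}
\end{equation}

\subsection{Two Standard Facts}
We break ties against the principal in $G$ and in her favor in $\Rcan$. By a standard perturbation (cf.\ \cite{DRT21}), the convention does not matter.

\begin{lemma}\label{lem:ties}
For every contract $w$ and every $\epsilon>0$, there is a contract $w'$ with $\Rev(w';F)\geq\Rev^+(w;F)-\epsilon$ for all $F$.
\end{lemma}

The second fact is the envelope theorem \cite{MS02}.

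\begin{lemma}\label{lem:envelope}
Let $(\omega_t)_{t\in[0,T]}$ be contracts such that $u(\omega_t)$ is Lipschitz in $t$. Then $U_F(\omega_t)$ is Lipschitz in $t$, and for almost every $t$ its derivative equals $q_a\cdot\frac{d}{dt}u(\omega_t)$ for every best response $a$ to $\omega_t$. In particular, if
\begin{equation}
\frac{d}{dt}u(\omega_t)=v(r-\omega_t),\label{eq:flow}
\end{equation}
then
\begin{equation}
\int_0^T\Rev(\omega_t;F)\,dt=U_F(\omega_T)-U_F(\omega_0).\label{eq:identity}
\end{equation}
\end{lemma}

\section{Warm-Up: Verified Actions Only}
\label{sec:warmup}
In this section, the principal knows a finite set $A$ of verified actions, and the envelope is all of $\Act$. This case can be solved directly.

Let $(\omega_t)_{t\geq0}$ solve \eqref{eq:flow} with $\omega_0=0$. In the variable $x=u(\omega_t(o))$, the equation reads $\dot x=v(r(o)-u^{-1}(x))$. The right-hand side is concave and decreasing on the range of $u$, hence Lipschitz on $[0,u(r(o))]$, and it vanishes at $u(r(o))$. So the solution exists and is unique, it is non-decreasing in $t$, and $0\leq\omega_t\leq r$.

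\begin{theorem}\label{thm:risk}
With verified actions only,
\[
\OPT=\sup_{T>0}\ \max_{a\in A}\frac{U(a;\omega_T)}{T}.
\]
For each $T$, offering $\omega_t$ with $t$ uniform on $[0,T]$ guarantees $\max_{a\in A}U(a;\omega_T)/T$.
\end{theorem}

\begin{proof}
The guarantee follows from \eqref{eq:identity}, because $A\subseteq F$ and $U_F(0)\leq0$.

For the upper bound, let $R$ be larger than the supremum. Letting $T\to\infty$ shows that $R>0$. Define
\[
\hat c(q):=\max_{t\geq0}\ \bigl(q\cdot u(\omega_t)-Rt\bigr).
\]
All maximizers lie in $I:=[0,u(1)/R]$, so $\hat c$ is continuous with values in $[0,u(1)]$. Thus $F:=A\cup\{(q,\hat c(q)):q\in\Delta(\Out)\}$ is a consistent action space. By the choice of $R$, we have $c_a\geq\hat c(q_a)$ for all $a\in A$.

Fix a contract $w$, and let $q$ be the distribution of a best response in $F$. Then $q$ maximizes $p\cdot u(w)-\hat c(p)$ over $p\in\Delta(\Out)$. In other words, $q$ is an optimal strategy of the maximizer in the zero-sum game with payoff
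\[
u(w(o))-u(\omega_t(o))+Rt,\qquad o\in\Out,\ t\in I.
\]
Let $\nu$ be an optimal strategy of the minimizer. It is supported on maximizers in the definition of $\hat c(q)$; let $\tau$ be the smallest of these. Each $o$ in the support of $q$ does at least as well against $\nu$ as $o_0$. Since $\omega_t(o_0)=0$, this gives
\[
u(w(o))-\E_{t\sim\nu}[u(\omega_t(o))]\geq u(w(o_0))\geq0 .
\]
As $\omega_t$ is non-decreasing, we get $w\geq\omega_\tau$ on the support of $q$. The revenue is therefore at most $q\cdot v(r-\omega_\tau)$. By \eqref{eq:flow}, this is the right derivative of $q\cdot u(\omega_t)$ at $\tau$, which is at most $R$ because $\tau$ is a maximizer. Hence $\Rcan(F)\leq R$, and \eqref{eq:weak} completes the proof.
\qed
\end{proof}

For risk-neutral parties, $\omega_t=(1-e^{-t})r$, and we recover the result of \cite{KTV24,PT24}. If instead $u(x)=\sqrt{x}$ and the principal is risk-neutral, then $\omega_t(o)=r(o)\tanh^2\bigl(t\sqrt{r(o)}\bigr)$.

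This proof relies on an action space that contains every outcome distribution, at costs of our choosing. A general envelope rules out such a construction.

\section{General Evidence}
\label{sec:general}
We now allow arbitrary convex evidence. We first describe the worst action spaces, then construct matching contracts, and finally turn the construction into an algorithm.

\subsection{Retreat Path Representation}
\begin{definition}
An \emph{$R$-retreat path} is a Borel map $t\mapsto b_t=(q_t,c_t)$ from $[0,\infty)$ to $\Act$ such that, for every contract $w$ and all $0\leq s\leq t$,
\begin{equation}
U(b_t;w)-U(b_s;w)\geq\int_s^t\bigl(V(b_\tau;w)-R\bigr)\,d\tau .\label{eq:retreat}
\end{equation}
A number $R$ is \emph{sustainable} if there is a $\theta$ such that each $a_i(\theta)$ is the starting point of an $R$-retreat path that stays in $B_\theta$.
\end{definition}

Informally, whenever a contract would earn more than $R$ from an action on the path, the agent prefers to move further along. Condition \eqref{eq:retreat} is linear in the path and in $R$, so minimizing a sustainable $R$ is a convex problem.

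For risk-neutral parties, \eqref{eq:retreat} is affine in $w\geq0$. It is therefore equivalent to the pair of conditions $q_t-q_s\geq-\int_s^tq_\tau\,d\tau$ and $c_t-c_s\leq\int_s^t(R-r\cdot q_\tau)\,d\tau$. For a locally Lipschitz path, these say that, almost everywhere,
\begin{equation}
\dot q_t\geq-q_t,\qquad \dot c_t\leq R-r\cdot q_t .\label{eq:rn}
\end{equation}
With two outcomes and success probability $y$, taking $\dot y=-y$ and $\dot c=R-y$ gives the cost curves of slope $1-R/y$ in \cite{GGSS23,DL26}.

\begin{theorem}\label{thm:main}
For all convex evidence and all utilities $u$ and $v$,
\[
\OPT=\min_{F\in\Fam}\Rcan(F)=\min\{R: R\text{ is sustainable}\}.
\]
Both minima are attained, the first by the closure of a union of $k$ retreat paths.
\end{theorem}

We begin by showing that retreat paths cap the revenue of an informed principal.

\begin{lemma}\label{lem:cap}
If $F$ is the closure of a union of $R$-retreat paths, then $\Rcan(F)\leq R$.
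\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ties}, it suffices to show that $\Rev(w;F)\leq R$ for every $w$. Suppose that all best responses to some $w$ have revenue above $R$. By compactness, there is $\eta>0$ such that every $a\in F$ with $U(a;w)\geq U_F(w)-\eta$ has $V(a;w)\geq R+\eta$.

Choose one of the paths and a time $s$ with $U(b_s;w)\geq U_F(w)-\eta/2$. For $t\geq s$, let $g(t):=\int_s^t(V(b_\tau;w)-R)\,d\tau$. By \eqref{eq:retreat}, the integrand is at least $\eta$ at every time $\tau$ with $g(\tau)\geq-\eta/2$. The continuous function $g$ starts at $0$, and it would be positive at the first time it reached $-\eta/2$, so it never reaches that value. Hence $g(t)\geq\eta(t-s)$ for all $t\geq s$. By \eqref{eq:retreat} again, $U(b_t;w)\to\infty$, which is impossible.
\qed
\end{proof}

\subsection{Optimal Randomized Contracts}
Fix a step size $h>0$ and a length $N\geq1$. A \emph{chain system} $z$ consists of a parameter $\theta$ and actions $b_{i,n}\in B_\theta$, for $1\leq i\leq k$ and $0\leq n\leq N$, with $b_{i,0}=a_i(\theta)$. The chain systems form a non-empty compact convex set $Z$. For $n\geq1$, define
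\[
\Phi_{i,n}(z;w):=V(b_{i,n};w)-\frac{U(b_{i,n};w)-U(b_{i,n-1};w)}{h}.
\]
This is an affine function of $z$, and the inequality $\Phi_{i,n}(z;w)\leq R$ is a discrete form of \eqref{eq:retreat}. Define the \emph{level} of $z$ and its minimum by
\[
\lev(z):=\sup_{i,n,w}\Phi_{i,n}(z;w),\qquad R_{h,N}:=\min_{z\in Z}\lev(z).
\]
The minimum exists because $\lev$ is lower semicontinuous. Constant chains show that $R_{h,N}\leq v(1)$. Averaging $\Phi_{i,n}(z;0)$ over $n$ shows that $\lev(z)\geq-C/(hN)$ for every $z$.

The next lemma explains why chains are useful to the principal. Whatever the action space is, the agent's responses to a list of contracts form a chain system.

\begin{lemma}\label{lem:certificate}
Suppose that probabilities $\lambda_{i,n}$, summing to $1$, and contracts $w_{i,n}$ satisfy
\begin{equation}
\sum_{i,n}\lambda_{i,n}\Phi_{i,n}(z;w_{i,n})\geq R\qquad\text{for all }z\in Z.\label{eq:certificate}
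\end{equation}
Then offering $w_{i,n}$ with probability $\lambda_{i,n}$ guarantees at least $R$.
\end{lemma}

\begin{proof}
Let $F$ be consistent, with parameter $\theta$. Put $b_{i,0}=a_i(\theta)$, and for $n\geq1$ let $b_{i,n}\in F$ be any best response to $w_{i,n}$. This is a chain system $z$, since $F\subseteq B_\theta$. Because $b_{i,n-1}\in F$, we have $U(b_{i,n};w_{i,n})\geq U(b_{i,n-1};w_{i,n})$. Hence $V(b_{i,n};w_{i,n})\geq\Phi_{i,n}(z;w_{i,n})$, and we conclude by averaging.
\qed
\end{proof}

\begin{lemma}\label{lem:dual}
For every $R<R_{h,N}$, there are probabilities and contracts satisfying \eqref{eq:certificate}. Consequently, $\OPT\geq R_{h,N}$.
\end{lemma}

\begin{proof}
The open sets $\{z:\Phi_{i,n}(z;w)>R\}$, indexed by triples $(i,n,w)$, cover $Z$. Take a finite subcover. By the minimax theorem, there is a distribution on these finitely many triples with $\E[\Phi_{i,n}(z;w)]\geq R$ for all $z\in Z$.

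Lemma~\ref{lem:certificate} needs a single contract for each pair $(i,n)$. Let $\lambda_{i,n}$ be the probability of $(i,n)$. If it is positive, define $w_{i,n}$ by $u(w_{i,n})=\E[u(w)\mid i,n]$, and otherwise set $w_{i,n}=0$. Replacing $w$ by $w_{i,n}$ leaves the conditional expectation of $U(a;w)$ unchanged for every $a$. Concavity of $u$ gives $w_{i,n}\leq\E[w\mid i,n]$, and then monotonicity and concavity of $v$ give $v(r-w_{i,n})\geq\E[v(r-w)\mid i,n]$. So the replacement can only increase $\E[\Phi_{i,n}(z;w)]$.
\qed
\end{proof}

As the step size vanishes, chains converge to retreat paths.

\begin{lemma}\label{lem:limit}
Let $h_j\to0$ and $h_jN_j\to\infty$. For each $j$, take a chain system with step size $h_j$, length $N_j$, parameter $\theta_j$ and finite level $R_j$. If $\theta_j\to\theta$ and $R_j\to R\in\mathbb{R}$, then each $a_i(\theta)$ starts an $R$-retreat path in $B_\theta$.
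\end{lemma}

\begin{proof}
Fix $i$. Let $b^j_t$ be the action with index $\min\{\lceil t/h_j\rceil,N_j\}$ in the $i$-th chain of the $j$-th system, and write $[t]_j:=h_j\lceil t/h_j\rceil$. Summing the inequalities $\Phi_{i,n}\leq R_j$ gives, for every $w$ and all $s\leq t\leq h_jN_j$,
\begin{equation}
U(b^j_t;w)-U(b^j_s;w)\geq\int_{[s]_j}^{[t]_j}\bigl(V(b^j_\tau;w)-R_j\bigr)\,d\tau .\label{eq:discrete}
\end{equation}
For fixed $w$, the absolute value of the integrand is at most a constant $K_w$ independent of $j$. So the functions $t\mapsto U(b^j_t;w)+K_w[t]_j$ are non-decreasing, and they are uniformly bounded on bounded intervals. By Helly's selection theorem, they converge at every $t$ along a subsequence.

Apply this to the zero contract and to the contracts $e_o$ that pay $1$ on a single outcome $o$. Since $U(a;0)=-c_a$ and $U(a;e_o)=u(1)q_a(o)-c_a$, we obtain a subsequence along which $b^j_t$ converges to some $b_t$ for every $t$. The limit is Borel and starts at $a_i(\theta)$. It stays in $B_\theta$ because $\Ev$ is closed. For each $w$, dominated convergence turns \eqref{eq:discrete} into \eqref{eq:retreat}.
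\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Take $h_j=1/j$ and $N_j=j^2$, and choose chain systems of minimum level. Their parameters and levels are bounded, so along a subsequence they converge to some $\theta$ and $R^*$. Lemma~\ref{lem:dual} gives $R^*\leq\OPT$, and Lemma~\ref{lem:limit} shows that $R^*$ is sustainable.

Now let $R$ be any sustainable number, and let $F$ be the closure of the union of its $k$ paths. Then $F$ is consistent, and \eqref{eq:weak} and Lemma~\ref{lem:cap} give $\OPT\leq\Rcan(F)\leq R$. For $R=R^*$, both inequalities are equalities. Together with \eqref{eq:weak}, this proves the theorem.
\qed
\end{proof}

\begin{example}
Convexity of the evidence cannot be dropped. Take two outcomes with rewards $0$ and $1$. Besides a free action that always fails, let $F_1$ contain a free action that succeeds with probability $1/2$, and let $F_2$ contain an action of cost $1/2$ that always succeeds. Then $\Rcan(F_1)=\Rcan(F_2)=1/2$. A contract with a success bonus below $1/2$ earns at most $1/2$ on $F_1$ and $0$ on $F_2$. Any other contract earns at most $1/4$ and $1/2$. Weighting the two by $2/3$ and $1/3$ shows that no randomized contract earns more than $1/3$ on both.
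\end{example}

\subsection{Efficient Computation}
We call the evidence \emph{polyhedral} if $r$, $C$ and the maps $a_i$ are rational, and $\Ev$ is given as the projection of a polytope described by rational inequalities. We also assume that one disclosed action has cost zero, as does the null action of \cite{DL26}.

\begin{theorem}\label{thm:fptas}
Suppose that the parties are risk-neutral, the evidence is polyhedral, and one disclosed action has cost zero. For every rational $\epsilon\in(0,1)$, a finitely supported randomized contract $\mu$ with $G(\mu)\geq(1-\epsilon)\OPT$ can be computed in time polynomial in the input size and $1/\epsilon$.
\end{theorem}

\begin{proof}
Write $s(a):=r\cdot q_a-c_a$ for the surplus of $a$. The free action gives the agent non-negative utility, so the revenue from a best response $a$ is at most $s(a)$. By linear programming, compute
\[
S:=\min\Bigl\{\max_i s(a_i(\theta)):\ a_i(\theta)\in B_\theta\text{ for all }i\Bigr\}\in[0,1].
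\]
If $S=0$, the disclosed actions at a minimizer form a consistent action space with $\Rcan\leq0$, and the zero contract is optimal. Otherwise, the contract $(1-S/2)r$ gives the agent at least $S/2$ in every consistent action space. His response then has expected reward at least $S/2$, so $\OPT\geq S^2/4$.

Set $h:=\epsilon/2$ and $\xi:=\epsilon S^2/16$, and let $N$ be the least integer with $(1+h)^N\geq1+C/\xi$. Since $S$ has polynomial bit length, $N$ is polynomial in the input size and $1/\epsilon$. Writing $b_{i,n}=(q_{i,n},c_{i,n})$, we have $\Phi_{i,n}(z;w)=\varphi_{i,n}(z)-w\cdot\psi_{i,n}(z)$, where
\[
\varphi_{i,n}(z):=r\cdot q_{i,n}-\frac{c_{i,n-1}-c_{i,n}}{h},\qquad
\psi_{i,n}(z):=\frac{(1+h)q_{i,n}-q_{i,n-1}}{h}.
\]
Thus $R:=R_{h,N}$ is the value of the polynomial-size linear program
\begin{equation}
\min\bigl\{R':\ z\in Z,\ \ \varphi_{i,n}(z)\leq R'\text{ and }\psi_{i,n}(z)\geq0\text{ for all }i,n\bigr\}.\label{eq:lp}
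\end{equation}
The chain of the free action has $\varphi_{i,1}\geq0$. With Lemma~\ref{lem:dual}, this gives $0\leq R\leq\OPT\leq1$.

\emph{Step 1: $\OPT\leq(1+h)R+\xi$.}
Take an optimal solution of \eqref{eq:lp} and consider one chain, omitting the index $i$. The constraint $\varphi_n\leq R$ reads
\[
c_{n-1}\geq(1+h)c_n+h\bigl(s(b_n)-R\bigr).
\]
If $s(b_n)>R+\xi$ held for all $n\geq1$, we would have $c_{n-1}+\xi>(1+h)(c_n+\xi)$ for all $n$. Then $C+\xi>(1+h)^N\xi$, contrary to the choice of $N$. So we can end each chain at an action of surplus at most $R+\xi$. The shortened chains together form a consistent action space $F$.

Let $w$ be any contract. If a best response in $F$ is the last action of a chain, its revenue is at most $R+\xi$. Otherwise it is some $b_{n-1}$ with a successor $b_n\in F$. Using $q_n\geq q_{n-1}/(1+h)$ in the first and last steps, we get
\[
\frac{h}{1+h}\,w\cdot q_{n-1}\geq w\cdot(q_{n-1}-q_n)\geq c_{n-1}-c_n\geq h(r\cdot q_n-R)\geq h\Bigl(\frac{r\cdot q_{n-1}}{1+h}-R\Bigr).
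\]
Hence $(r-w)\cdot q_{n-1}\leq(1+h)R$. This proves $\Rcan(F)\leq(1+h)R+\xi$, and we apply \eqref{eq:weak}.

\emph{Step 2: a contract with guarantee $R-\xi$.}
An optimal dual solution of \eqref{eq:lp} provides probabilities $\lambda_{i,n}$ and vectors $y_{i,n}\geq0$ such that
\[
\sum_{i,n}\bigl(\lambda_{i,n}\varphi_{i,n}(z)-y_{i,n}\cdot\psi_{i,n}(z)\bigr)\geq R\qquad\text{for all }z\in Z.
\]
Some $\lambda_{i,n}$ may vanish, so we perturb them. Let $\eta:=\xi/(1+C/h)$, and define
\[
\lambda'_{i,n}:=(1-\eta)\lambda_{i,n}+\frac{\eta}{kN},\qquad w_{i,n}:=\frac{(1-\eta)\,y_{i,n}}{\lambda'_{i,n}}.
\]
Since $\varphi_{i,n}\geq-C/h$, every $z\in Z$ satisfies $\sum_{i,n}\lambda'_{i,n}\Phi_{i,n}(z;w_{i,n})\geq(1-\eta)R-\eta C/h\geq R-\xi$. By Lemma~\ref{lem:certificate}, this is a randomized contract $\mu$ with $G(\mu)\geq R-\xi$.

Combining the two steps, $G(\mu)\geq\OPT-hR-2\xi\geq(1-\epsilon)\OPT$.
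\qed
\end{proof}

The contract and the action space in this proof both have size $O\bigl(\frac{k}{\epsilon}\log\frac{2C}{\epsilon S}\bigr)$, regardless of the number of outcomes.

\section{Implications for Contract Design}
\label{sec:implications}
In this section, the parties are risk-neutral. We solve two kinds of evidence explicitly, and then return to general evidence.

\subsection{Contracts from Manipulated Records}
\label{subsec:records}
The principal has records $i=1,\dots,k$. Record $i$ states that the agent produced the distribution $q_i$ under a contract $w_i$, at some cost $c_i\in[\underline c_i,\bar c_i]\subseteq[0,C]$, and gave up at most $\delta_i\in[0,\infty]$ by doing so:
\begin{equation}
(q_i,c_i)\in F,\qquad U_F(w_i)\leq w_i\cdot q_i-c_i+\delta_i .\label{eq:record}
\end{equation}
The null action is record $0$. Its distribution $q_0$ is concentrated on $o_0$, and $w_0=0$ and $\underline c_0=\bar c_0=\delta_0=0$. There is no other evidence. We assume that $w_i(o_0)=0$ for all $i$; without this assumption, Theorem~\ref{thm:fptas} still applies.

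For a contract $w$, let $w^t:=e^{-t}w+(1-e^{-t})r$. This solves \eqref{eq:flow} starting from $w$. Define a directed multigraph on $\{0,\dots,k\}$ in which every edge has a \emph{gain} and a \emph{duration}.
\begin{itemize}
\item For all $i$, all $j$ with $\delta_j<\infty$, and all $t\geq0$, there is a \emph{contract edge} $j\to i$ with duration $t$ and gain $w_j^t\cdot q_i-w_j\cdot q_j-\delta_j$.
\item For all $i\geq1$, there are two \emph{cost edges} of duration $0$: an edge $0\to i$ with gain $\underline c_i$, and an edge $i\to0$ with gain $-\bar c_i$.
\end{itemize}
Cycles are simple, and loops are allowed. A cycle of positive total duration defines a randomized contract: pick one of its edges $j\to i$ with probability proportional to its duration $t$, draw $s$ uniformly from $[0,t]$, and offer $w_j^s$. That is, the principal repeats a past contract and adds a random share of what she would keep.

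\begin{theorem}\label{thm:cycle}
In the record setting, $\OPT$ is the supremum, over cycles of positive duration, of total gain divided by total duration. The randomized contract of each such cycle guarantees at least its ratio.
\end{theorem}

\begin{proof}
Let $F$ be consistent, with costs $c_i$. For a contract edge $j\to i$ of duration $t$, \eqref{eq:identity} and \eqref{eq:record} give
\[
\int_0^t\Rev(w_j^s;F)\,ds=U_F(w_j^t)-U_F(w_j)\geq\text{gain}+c_j-c_i .
\]
A cost edge $j\to i$ likewise satisfies $0\geq\text{gain}+c_j-c_i$. The costs cancel around a cycle, which proves the guarantee. It also shows that cycles of zero duration have non-positive gain.

Let $\rho$ be the supremum of the ratios. The loops at $0$ show that $0\leq\rho\leq\OPT$. It remains to show that $\rho$ is sustainable. Give each edge the weight $\text{gain}-\rho\cdot\text{duration}$. Weights are bounded above, and no cycle has positive weight. So the supremum $c_i$ of the weights of walks from $0$ to $i$ is finite, $c_0=0$, and $c_i\geq c_j+\text{weight}$ for every edge $j\to i$. The cost edges give $c_i\in[\underline c_i,\bar c_i]$. The contract edges give
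\begin{equation}
w_j^t\cdot q_i-\rho t-c_i\leq w_j\cdot q_j-c_j+\delta_j\qquad\text{for all }i,j\text{ and }t\geq0.\label{eq:potential}
\end{equation}

Take these costs as the parameter $\theta$, and from $(q_i,c_i)$ follow the path
\[
q(t):=e^{-t}q_i+(1-e^{-t})q_0,\qquad c(t):=c_i-\int_0^t\bigl(e^{-s}\,r\cdot q_i-\rho\bigr)^+ds .
\]
It satisfies \eqref{eq:rn} with $R=\rho$. At $t=0$, and for as long as the integrand is positive, $w_j\cdot q(t)-c(t)$ equals the left-hand side of \eqref{eq:potential}. Afterwards it is non-increasing. So the path respects the bound in \eqref{eq:record} for every $j$. The case $j=0$ gives $c(t)\geq0$, and clearly $c(t)\leq C$. Hence the path stays in the envelope, and Theorem~\ref{thm:main} gives $\OPT\leq\rho$.
\qed
\end{proof}

For a trial value $R>0$, consider the weights $\text{gain}-R\cdot\text{duration}$. The heaviest contract edge $j\to i$ has duration $\ln\max\{1,(r-w_j)\cdot q_i/R\}$, and a cycle of positive weight exists exactly when $\OPT>R$. So $O(\log(1/\epsilon))$ runs of the Bellman--Ford algorithm, on real numbers, find a contract within an additive $\epsilon$ of optimal.

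\begin{example}
Suppose that all records may be arbitrarily manipulated, so that $\delta_i=\infty$ for $i\geq1$. Then all contract edges start at $0$, and random linear contracts are optimal. If costs are also unverifiable, so that $[\underline c_i,\bar c_i]=[0,C]$, no cycle has positive gain and $\OPT=0$. Awareness alone therefore does not undo the zero-revenue result of \cite{DL26}.

A bound on manipulation does. Take a single record with unverifiable cost, revenue $P:=(r-w_1)\cdot q_1>0$ and slack $\delta\in(0,P)$. No cycle through $0$ does better than the best loop at $1$, so
\[
\OPT=\max_{t>0}\frac{(1-e^{-t})P-\delta}{t}=P-\sqrt{2P\delta}+O(\delta)\qquad\text{as }\delta\to0.
\]
\end{example}

Randomization is what makes the problem tractable.

\begin{theorem}\label{thm:hard}
In the record setting, the best guarantee of a deterministic contract is NP-hard to compute, and it admits no FPTAS unless $\mathrm{P}=\mathrm{NP}$.
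\end{theorem}

\subsection{Bounded Outcome Probabilities}
Next, suppose that the agent cannot concentrate too much probability on any outcome. The principal knows a finite set $A$ of verified actions, and the envelope is $\{a\in\Act:q_a\leq\bar q\}$ for a given vector $\bar q$. For $a\in A$ and $t\geq0$, let
\[
m_a(t):=\min\bigl\{r\cdot q:\ q\in\Delta(\Out),\ e^{-t}q_a\leq q\leq\bar q\bigr\}.
\]
A minimizer starts from $e^{-t}q_a$ and fills the outcomes up to $\bar q$ in order of increasing reward. Let $\kappa_a(t)$ be the reward of the outcome at which the filling stops.

\begin{theorem}\label{thm:options}
With bounded outcome probabilities,
\[
\OPT=\max_{a\in A}\ \sup_{T>0}\ \frac1T\Bigl(\int_0^Tm_a(t)\,dt-c_a\Bigr).
\]
For given $a$ and $T$, the principal guarantees the corresponding value by drawing $t$ uniformly from $[0,T]$ and offering
\[
\omega_t(o):=\int_t^Te^{t-s}\bigl(r(o)-\kappa_a(s)\bigr)^+ds .
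\]
\end{theorem}

Each $\omega_t$ is a portfolio of call options on the reward, so pay is convex in performance. This can be strictly necessary.

\begin{example}
Let $r=(0,\frac12,1)$ and $\bar q=(\frac12,1,1)$, and let the only verified action have distribution $(\frac12,0,\frac12)$ and cost $\frac1{10}$. Then $m_a(t)=(1+e^{-t})/4$, and $T=1$ gives $\OPT>0.3$.

For $y\in[\frac14,\frac12]$, consider the action with distribution $(\frac12,1-2y,2y-\frac12)$, whose expected reward is $y$, and with cost $\frac1{10}-\int_y^{1/2}(1-\frac1{4x})\,dx>0$. These actions form a consistent action space. A linear contract $\alpha r$ induces $y>\frac14$ only if $\alpha\geq1-\frac1{4y}$. So no random linear contract guarantees more than $\frac14$.
\end{example}

\subsection{Guarantees Relative to First-Best Surplus}
A principal may want her revenue to grow with the surplus that the agent has concealed. Let $S^*(F):=\max_{a\in F}(r\cdot q_a-c_a)$ be the first-best surplus of the true action space.

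\begin{theorem}\label{thm:firstbest}
For all convex evidence and every $\beta\geq0$,
\[
\sup_\mu\inf_{F\in\Fam}\Bigl(\E_{w\sim\mu}[\Rev(w;F)]-\beta S^*(F)\Bigr)=\min_{F\in\Fam}\bigl(\Rcan(F)-\beta S^*(F)\bigr).
\]
\end{theorem}

Thus, if an informed principal earns a $\beta$ fraction of the first-best surplus on every consistent action space, then one randomized contract does so on all of them at once, up to an arbitrarily small additive loss.

\subsection{Screening and Exploration}
Finally, further interaction with the agent cannot improve the guarantee. This holds for all $u$ and $v$.

\begin{corollary}\label{cor:screen}
\begin{enumerate}
\item Consider any procedure that collects reports or disclosures from the agent and ends with a contract to which he best responds. Its worst-case expected revenue is at most $\OPT$.
\item Suppose that the principal offers one-period contracts, over a finite horizon, to myopic agents who share an action space, and that she observes the outcome distribution of each response. After any history, the best worst-case average revenue over the remaining periods equals $\OPT$ for the evidence gathered so far.
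\end{enumerate}
\end{corollary}

\begin{proof}
On the minimizing action space of Theorem~\ref{thm:main}, no contract earns more than $\OPT$. This proves the first claim. For the second, each past period adds a record with zero slack, so the evidence remains convex. The minimizing action space for this evidence caps the revenue of every remaining period. Repeating a nearly optimal randomized contract approaches the cap.
\qed
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
We have determined how much revenue a principal can secure against concealed actions, for any convex evidence about the agent. The worst action space is a union of retreat paths. The dual of the path problem is a randomized contract, which matches what an informed principal earns on that action space. For risk-neutral parties, this gives an FPTAS and explicit contracts, including in a setting where the deterministic problem is NP-hard. It remains open whether general polyhedral evidence can be handled in time polynomial in $\log(1/\epsilon)$, and whether the characterization extends to teams of agents.

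\begin{thebibliography}{99}

\bibitem{ASZ26}
Ai, R., Simchi-Levi, D., Zhong, H.: Minimax-optimal online contract design with unrestricted bounded contracts. arXiv:2609.20353 (2026)

\bibitem{Antic}
Antic, N.: Contracting with unknown technologies. Working paper

\bibitem{AG23}
Antic, N., Georgiadis, G.: Robust contracts: A revealed preference approach. In: ACM Conference on Economics and Computation (2023)

\bibitem{BD24}
Brooks, B., Du, S.: On the structure of informationally robust optimal mechanisms. Econometrica 92(5) (2024)

\bibitem{BR24}
Burkett, J., Rosenthal, M.: Data-driven contract design. Journal of Economic Theory (2024)

\bibitem{Carroll15}
Carroll, G.: Robustness and linear contracts. American Economic Review 105(2), 536--563 (2015)

\bibitem{DL26}
Deng, X., Li, N.: Strategic disclosure of action space in principal-agent contracts. arXiv:2609.25410 (2026)

\bibitem{DRT21}
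D\"utting, P., Roughgarden, T., Talgam-Cohen, I.: The complexity of contracts. SIAM Journal on Computing 50(1), 211--254 (2021)

\bibitem{GGSS23}
Garrett, D.F., Georgiadis, G., Smolin, A., Szentes, B.: Optimal technology design. Journal of Economic Theory 209, 105621 (2023)

\bibitem{GH83}
Grossman, S.J., Hart, O.D.: An analysis of the principal-agent problem. Econometrica 51(1), 7--45 (1983)

\bibitem{HLNW22}
Haghtalab, N., Lykouris, T., Nietert, S., Wei, A.: Learning in Stackelberg games with non-myopic agents. In: ACM Conference on Economics and Computation (2022)

\bibitem{Holmstrom79}
Holmstr\"om, B.: Moral hazard and observability. Bell Journal of Economics 10(1), 74--91 (1979)

\bibitem{Kambhampati23}
Kambhampati, A.: Randomization is optimal in the robust principal-agent problem. Journal of Economic Theory 207, 105585 (2023)

\bibitem{KTV24}
Kambhampati, A., Toikka, J., Vohra, R.: Randomization and the robustness of linear contracts. Working paper (2024)

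\bibitem{Liu22}
Liu, C.: Robust contracts with exploration. Working paper (2022)

\bibitem{MS02}
Milgrom, P., Segal, I.: Envelope theorems for arbitrary choice sets. Econometrica 70(2), 583--601 (2002)

\bibitem{MS65}
Motzkin, T.S., Straus, E.G.: Maxima for graphs and a new proof of a theorem of Tur\'an. Canadian Journal of Mathematics 17, 533--540 (1965)

\bibitem{PT24}
Peng, B., Tang, Z.G.: Optimal robust contract design. arXiv:2406.11528 (2024)

\bibitem{Rochet87}
Rochet, J.C.: A necessary and sufficient condition for rationalizability in a quasi-linear context. Journal of Mathematical Economics 16(2), 191--200 (1987)

\end{thebibliography}

\newpage
\appendix

\section{Missing Proofs}
\subsection{Proof of Lemma~\ref{lem:ties}}
\begin{proof}
Choose a constant $K$ with $v(r-w)+K\geq0$ in every coordinate. Since $u$ is continuous and strictly increasing, for small $\eta>0$ there is a contract $w_\eta$ with
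\[
u(w_\eta)=u(w)+\eta\bigl(v(r-w)+K\bigr),
\]
and $w_\eta\to w$ as $\eta\to0$. For every action $a$, we have $U(a;w_\eta)=U(a;w)+\eta V(a;w)+\eta K$.

Fix $F$. Let $a^+$ be a best response to $w$ that attains $\Rev^+(w;F)$, and let $a$ be any best response to $w_\eta$. From $U(a;w_\eta)\geq U(a^+;w_\eta)$ and $U(a;w)\leq U(a^+;w)$, we get $V(a;w)\geq V(a^+;w)$. Finally, $|V(a;w_\eta)-V(a;w)|\leq\|v(r-w_\eta)-v(r-w)\|_\infty$, which tends to $0$ and does not depend on $F$.
\qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:envelope}}
\begin{proof}
The function $U_F(\omega_t)$ is a maximum of uniformly Lipschitz functions, so it is Lipschitz. Let $t\in(0,T)$ be a point at which both it and $u(\omega_t)$ are differentiable, and let $a$ be a best response to $\omega_t$. The function $s\mapsto U_F(\omega_s)-U(a;\omega_s)$ is non-negative and vanishes at $t$, so its derivative at $t$ is zero. This is the first claim. Under \eqref{eq:flow}, the derivative of $U_F(\omega_t)$ equals $V(a;\omega_t)$ for every best response $a$, and integrating gives \eqref{eq:identity}.
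\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}
\begin{proof}
Take a simple graph on $\{1,\dots,k\}$ with adjacency matrix $M$ and clique number $K$. The Motzkin--Straus theorem \cite{MS65} states that the maximum of $p^\top Mp$ over probability vectors $p$ is $1-1/K$.

Use the outcomes $o_0,\dots,o_k$ with $r(o_j)=1$ for $j\geq1$, and set $C=1$. For $j\geq1$, record $j$ has $q_j$ concentrated on $o_j$, cost interval $[0,1]$ and slack $\delta_j=\frac12$. Its contract pays $w_j(o_0)=0$ and $w_j(o_l)=M_{jl}/4$ for $l\geq1$. Note that $w_j\cdot q_j=0$.

For any $q\in\Delta(\Out)$, let $F_q$ consist of the null action, the action $(q,0)$, and the actions $(q_j,c_j)$ with $c_j:=\frac12-w_j\cdot q\in[\frac14,\frac12]$. Under $w_j$, the action $(q,0)$ has utility $w_j\cdot q=\frac12-c_j$, and the other actions have utility at most $0$. So $F_q$ is consistent.

We claim that the guarantee of a deterministic contract $w$ is
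\[
g(w)=\min\Bigl\{(r-w)\cdot q:\ q\in\Delta(\Out),\ \ w\cdot q\geq w(o_0),\ \ (w-w_j)\cdot q\geq w(o_j)-\tfrac12\ \text{ for all }j\geq1\Bigr\}.
\]
If $q$ satisfies these constraints, then $(q,0)$ is a best response to $w$ in $F_q$. Conversely, let $(q,c)$ be a best response to $w$ in a consistent action space with record costs $c_j$. Comparison with the null action gives the first constraint. We also have $w\cdot q-c\geq w(o_j)-c_j$, and \eqref{eq:record} gives $w_j\cdot q-c\leq\frac12-c_j$. Subtracting yields the remaining constraints, which proves the claim.

For multipliers $\lambda_0\geq0$ and $\lambda=(\lambda_1,\dots,\lambda_k)\geq0$, put
\[
\Lambda:=\sum_{j\geq1}\lambda_j,\qquad D:=1+\lambda_0+\Lambda,\qquad\sigma:=\min_{o}\Bigl(r(o)+\sum_{j\geq1}\lambda_jw_j(o)-Dw(o)\Bigr).
\]
By linear programming duality,
\[
g(w)=\max_{\lambda_0,\lambda}\Bigl(\lambda_0w(o_0)+\sum_{j\geq1}\lambda_jw(o_j)-\frac{\Lambda}{2}+\sigma\Bigr).
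\]
The definition of $\sigma$ gives $Dw(o_0)\leq-\sigma$, so $\sigma\leq0$, and it gives $Dw(o_j)\leq1+(M\lambda)_j/4-\sigma$. The maximand is therefore at most
\[
\frac{\Lambda+\lambda^\top M\lambda/4+\sigma}{D}-\frac{\Lambda}{2}\leq\frac{\Lambda+\lambda^\top M\lambda/4}{1+\Lambda}-\frac{\Lambda}{2}.
\]
It equals the right-hand side when $\lambda_0=0$ and $w=(r+\sum_j\lambda_jw_j)/(1+\Lambda)$. With $x:=(1-1/K)/4$, the Motzkin--Straus theorem now gives
\[
\sup_wg(w)=\max_{\Lambda\geq0}\Bigl((1-x)\frac{\Lambda}{1+\Lambda}-\bigl(\tfrac12-x\bigr)\Lambda\Bigr)=\Bigl(\sqrt{1-x}-\sqrt{\tfrac12-x}\Bigr)^2 .
\]
On $[0,\frac14]$, the derivative of this expression in $x$ is at least $\sqrt2+1/\sqrt2-2>\frac19$. So different clique numbers give values in $[0,1]$ that differ by at least $1/(36k^2)$. An additive or multiplicative approximation with error $1/(100k^2)$ therefore determines $K$.
\qed
\end{proof}

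\subsection{Proof of Theorem~\ref{thm:options}}
\begin{proof}
Fix $a\in A$ and write $\kappa_t:=\kappa_a(t)$. Number the outcomes in order of increasing reward. The filling stops at the first $j$ with $\sum_{l\leq j}\bar q(l)+e^{-t}\sum_{l>j}q_a(l)\geq1$, so $\kappa_t$ is a non-decreasing step function of $t$. The resulting minimizer is
\begin{equation}
q_t(j)=\max\Bigl\{e^{-t}q_a(j),\ \min\Bigl\{\bar q(j),\ 1-\sum_{l<j}\bar q(l)-e^{-t}\sum_{l>j}q_a(l)\Bigr\}\Bigr\}.\label{eq:greedy}
\end{equation}
It agrees with $\bar q$ on rewards below $\kappa_t$, and with $e^{-t}q_a$ on rewards above $\kappa_t$. Hence
\begin{equation}
m_a(t)=\kappa_t+e^{-t}q_a\cdot(r-\kappa_t)^+-\bar q\cdot(\kappa_t-r)^+.\label{eq:m}
\end{equation}

\emph{The guarantee.} Let $F$ be consistent and put $g(t):=U_F(\omega_t)$. Almost everywhere, $\dot\omega_t=\omega_t-(r-\kappa_t)^+$. By Lemma~\ref{lem:envelope}, for almost every $t$, the distribution $q\leq\bar q$ of any best response satisfies
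\[
q\cdot(r-\omega_t)=-g'(t)+\kappa_t-q\cdot(\kappa_t-r)^+\geq-g'(t)+\kappa_t-\bar q\cdot(\kappa_t-r)^+.
\]
We have $g(T)\leq0$ because $\omega_T=0$, and $g(0)\geq\int_0^Te^{-t}q_a\cdot(r-\kappa_t)^+dt-c_a$ because $a\in F$. Integrating over $[0,T]$ and using \eqref{eq:m}, we obtain $\int_0^T\Rev(\omega_t;F)\,dt\geq\int_0^Tm_a(t)\,dt-c_a$.

\emph{The upper bound.} Let $R$ be the claimed value. By \eqref{eq:greedy}, $e^tq_t(j)$ is non-decreasing in $t$ if $\sum_{l<j}\bar q(l)\leq1$, and it is constant otherwise. So the locally Lipschitz path $q_t$ starts at $q_a$ and satisfies $\dot q_t\geq-q_t$. Put
\[
c_t:=c_a-\int_0^t\bigl(m_a(s)-R\bigr)^+ds .
\]
Then \eqref{eq:rn} holds. Since $m_a$ is non-increasing, the integral equals $\int_0^{t'}(m_a(s)-R)\,ds$ for some $t'\leq t$, which is at most $c_a$ by the definition of $R$. Thus $0\leq c_t\leq c_a$, and the path stays in the envelope. This works for every $a\in A$, so $R$ is sustainable, and Theorem~\ref{thm:main} gives $\OPT\leq R$.
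\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:firstbest}}
\begin{proof}
Let $L$ be the left-hand side. Clearly $L\leq\Rcan(F)-\beta S^*(F)$ for every $F\in\Fam$, so it suffices to find one $F$ with the reverse inequality.

Enlarge the parameter to $\theta'=(\theta,b)$ with $b\in\Act$. Keep the envelope $B_\theta$, and add $b$ as a further disclosed action. This is convex evidence with the same family $\Fam$. Define $\gamma(\theta'):=\beta(r\cdot q_b-c_b)$, and let $L_{h,N}$ be the minimum of $\lev(z)-\gamma(\theta')$ over chain systems $z$ for the new evidence.

Since $\gamma(\theta')$ is affine in $z$ and does not depend on the contract, the proof of Lemma~\ref{lem:dual} applies to the functions $\Phi_{i,n}(z;w)-\gamma(\theta')$. For every $L'<L_{h,N}$, it gives probabilities and contracts with
\[
\sum_{i,n}\lambda_{i,n}\Phi_{i,n}(z;w_{i,n})\geq L'+\gamma(\theta')\qquad\text{for all }z.
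\]
Given $F\in\Fam$, let $b$ be a surplus-maximizing action of $F$, and form the chain system of best responses as in Lemma~\ref{lem:certificate}. The expected revenue is then at least $L'+\beta S^*(F)$. Hence $L\geq L_{h,N}$.

Now take minimizers for $h_j=1/j$ and $N_j=j^2$. Since $\gamma$ is bounded, so are their levels. Along a subsequence, their parameters converge to some $\theta'=(\theta,b)$ and their levels converge to some $R$. Lemmas~\ref{lem:limit} and~\ref{lem:cap} give a consistent $F$ with $b\in F$ and $\Rcan(F)\leq R$. Therefore, along this subsequence,
\[
\Rcan(F)-\beta S^*(F)\leq R-\gamma(\theta')=\lim_jL_{h_j,N_j}\leq L .
\]
\qed
\end{proof}

\end{document}
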